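\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Vassiliev Invariants of the Knots\\ Lying over a Plane Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose the crossings of a plane curve with $n$ double points at random. For every Vassiliev invariant we find the exact order of magnitude $n^\gamma$ of its value on the resulting knot, for the worst curve. An additive invariant of order $k$ has $\gamma=3k/4$ if $k$ is even and $\gamma=(3k-1)/4$ if $k$ is odd. In general $\gamma$ is the corresponding weighted degree. We also show that averaging over the crossings embeds the mirror symmetric Vassiliev invariants into the Arnold type invariants of curves, and divides the order exactly by two. In order two this average is given by the generalized Crofton integral of Lin and Wang.
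\end{abstract}

\maketitle

\section{Introduction}

The term of order two in the perturbative Chern--Simons series of a knot is, up to a constant, the coefficient $c_2$ of the Conway polynomial. Lin and Wang \cite{LW} studied its integral expression as the knot is flattened onto a plane curve $C$ with $n$ double points. One integral, $I_Y(C)$, survives as a generalization of Crofton's integral, and they expressed it through Arnold's invariants $J^\pm$ and $St$ \cite{A}. They also obtained a quadratic bound for $c_2$ and conjectured that every Vassiliev invariant of order $k$ is $O(n^k)$. Bar-Natan proved this \cite{BN2}; see also \cite{S}. Polyak \cite{P} recognized the planar part of $c_2$ as an average. If $\bar v(C)$ denotes the mean of a knot invariant $v$ over the $2^n$ diagrams lying over $C$, then
\begin{equation}\label{first}
\bar c_2(C)=\frac{J^++2St}{8}=\frac1{24}+\frac n{16}-I_Y(C).
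\end{equation}
Chang and Erickson \cite{CE} proved that the largest value of this quantity has order $n^{3/2}$, well below the bound $n^2$ for a single diagram.

Lin and Wang intended their work as a model for the higher terms of the series. Ochiai \cite{O} described the planar part of the Kontsevich integral through order three. Low order invariants of random diagrams over special curves have been computed, for example in \cite{EHLN,V}. In higher orders we know of no earlier estimate, valid for all curves, that improves on $n^k$. This paper settles the question of size in all orders.

Every Vassiliev invariant $v$ is a polynomial in additive invariants. Give an additive generator of order $k$ the weight $\frac12\lfloor 3k/2\rfloor$, and let $\gamma(v)$ be the weighted degree of $v$. Our main result, Theorem \ref{main}, says that for every nonzero $v$,
$$
\max_{C}\Big(2^{-n}\sum_{K\text{ over }C}v(K)^2\Big)^{1/2}\asymp n^{\gamma(v)},
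$$
where $C$ runs over the curves with $n$ double points. If $v$ takes equal values on mirror images, then also $\max_C|\bar v(C)|\asymp n^{\gamma(v)}$. So on any curve, almost all diagrams obey the Lin--Wang bound with $k$ replaced by a number arbitrarily close to $3k/4$. The exponent is not a function of the order alone. If $v_3$ is the additive invariant of order three, then $c_2^3$ and $v_3^2$ both have order six, but their exponents are $9/2$ and $4$.

Three further results come with the proof. First, the relation between $c_2$ and Arnold's invariants persists in all orders, with no loss of information. A mirror symmetric invariant of order exactly $2h$ is determined by its average, which is an invariant of curves of order exactly $h$ (Theorem \ref{embed}). Second, at the scale $n^\gamma$ the additive invariants of even order are asymptotically deterministic and those of odd order are asymptotically Gaussian (Theorem \ref{limit}). Third, on \emph{every} diagram an invariant of order $k$ is given by its weight system alone, up to an error $O(n^{k-1/2})$ (Corollary \ref{all}).

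The idea of producing finite type invariants of curves by averaging is Polyak's. The untangling procedure of Section 3 is that of Chang and Erickson, adapted so as to keep some double points alive. The passage from tripods to trees in Section 5 is the diagrammatic form of a familiar step in clasper calculus \cite{H}. Our methods are combinatorial. We determine exponents and not constants, and we do not extend the integral formula \eqref{first} to higher orders. Nor do the results decide whether Vassiliev invariants separate knots.

Section 2 describes how averages change under the elementary moves of a curve. Section 3 bounds the number of moves needed to simplify a curve with marked double points. Section 4 combines the two into upper bounds. Section 5 proves the matching lower bounds and the embedding theorem.

\section{Averages over a plane curve}

Knots are oriented and invariants are real valued. A \emph{curve} is a generic immersion of an oriented circle in $S^2$, considered up to isotopy. This includes plane curves. Let $X(C)$ be the set of double points of $C$. For $\eps\in\{\pm1\}^{X(C)}$, let $K(C,\eps)$ be the knot whose diagram lies over $C$ and has sign $\eps_x$ at $x$. Unless we say otherwise, $\E$ and the norms $\|\cdot\|_s$ refer to the uniform distribution of $\eps$. For $S\subset X(C)$ put $\eps_S=\prod_{x\in S}\eps_x$ and
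$$
\hat v(C,S)=\E\big[v(K(C,\eps))\,\eps_S\big].
$$
Thus $\bar v(C)=\hat v(C,\emptyset)$, and
\begin{equation}\label{fourier}
v(K(C,\eps))=\sum_{S\subset X(C)}\hat v(C,S)\,\eps_S .
\end{equation}
The number $2^{|S|}\hat v(C,S)$ is the mean of $v$ over the singular knots above $C$ that are singular exactly at $S$. Let $D(C,S)$ be their chord diagram. If $v$ has order at most $k$, with weight system $W$ in degree $k$, then
\begin{equation}\label{top}
\hat v(C,S)=\begin{cases}0,&|S|>k,\\ 2^{-k}\,W(D(C,S)),&|S|=k.\end{cases}
\end{equation}

We use the following standard facts \cite{K,BN1,CDM}. Let $\mathcal A=\bigoplus\mathcal A_k$ be the algebra of chord diagrams modulo the four-term and one-term relations. It can also be presented by Jacobi diagrams on a circle, which satisfy the STU and IHX relations. It is the polynomial algebra on its primitive subspace $\mathcal P$, every connected Jacobi diagram is primitive, and $\mathcal A_1=0$. Fix a homogeneous basis $e_i$ of $\mathcal P$, with degrees $k_i\ge2$. The normalized Kontsevich integral has the form
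$$
Z(K)=\exp\Big(\sum p_i(K)\,e_i\Big).
$$
Here $p_i$ has order $k_i$, is additive under connected sum, and is multiplied by $(-1)^{k_i}$ under mirror reflection. Every Vassiliev invariant is uniquely a polynomial in the $p_i$. The monomial $\prod p_i^{a_i}$ has order $\sum a_ik_i$. Its weight system is nonzero on $\prod e_i^{a_i}$ and vanishes on all other monomials in the $e_i$.

\begin{definition}
A monomial in the $p_i$ or in the $e_i$ has \emph{type} $(k,r)$ if its order or degree is $k$ and exactly $r$ of its factors, counted with multiplicity, have odd $k_i$. Its \emph{exponent} is $(3k-r)/4$. The exponent $\gamma(v)$ of a nonzero Vassiliev invariant is the largest exponent of its monomials.
\end{definition}

This is the weighted degree of the introduction, and it does not depend on the homogeneous basis. Call $v$ \emph{even} or \emph{odd} according as mirror reflection preserves it or changes its sign. The monomials of an even invariant all have $k$ and $r$ even. Since $K(C,-\eps)$ is the mirror image of $K(C,\eps)$, odd invariants have average zero.

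The elementary moves of curves are the projections of the Reidemeister moves. Move I creates or removes an empty loop, move II does the same for an empty bigon, and move III carries a branch $\ell$ across a double point. In move III we identify double points before and after the move by the pairs of branches that form them.

\begin{lemma}\label{moves}
Let $v$ be any knot invariant, and let one move change $C$ to $C'$.

(1) For a move I whose double point is not in $S$, we have $\hat v(C',S)=\hat v(C,S)$.

(2) For a move II that creates $a$ and $b$, and for $S\subset X(C)$,
$$\hat v(C',S)-\hat v(C,S)=\hat v(C',S\cup\{a,b\}).$$

(3) For a move III in which the two vertices $a,b$ of the triangle that lie on $\ell$ are not in $S$,
$$\hat v(C',S)-\hat v(C,S)=-\theta\big(\hat v(C',S\cup\{a,b\})-\hat v(C,S\cup\{a,b\})\big).$$
The sign $\theta$ depends only on the oriented local picture. The third vertex may belong to $S$.
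\end{lemma}

\begin{proof}
Part (1) is clear. Let $f$ and $f'$ be the functions of $\eps$ defined by $v$ over $C$ and $C'$.

In (2), a Reidemeister move applies whenever $\eps_a\eps_b=-1$. Hence $f'-f=(f'-f)\eps_a\eps_b$. Multiply by $\eps_S$ and average, noting that $f$ does not depend on $\eps_a$ or $\eps_b$.

In (3), there is a sign $\theta$, the same before and after the move, such that $\eps_a\eps_b=\theta$ exactly when $\ell$ passes over at both $a$ and $b$ or under at both. In that case a Reidemeister move applies, whatever the third crossing is. Hence $f'-f=-\theta(f'-f)\eps_a\eps_b$, and we multiply by $\eps_S$ and average again.
\end{proof}

Suppose that $h$ moves of types II and III can be made on a curve in disjoint discs, the moves II being directed so as to create double points. Making or omitting each move gives $2^h$ curves. The alternating sum of an invariant over these curves is a \emph{mixed difference of order $h$}. An invariant of curves has \emph{order at most $h$} if all its mixed differences of order $h+1$ vanish. Arnold's invariants of plane curves have order one in this sense.

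A \emph{tripod} is a component of a Jacobi diagram with one trivalent vertex and three legs. A \emph{double chord} is a pair of noncrossing chords whose ends are adjacent at both extremities.

\begin{lemma}\label{mixed}
Let $v$ have order at most $k$.

(1) The invariant $\bar v$ has order at most $\lfloor k/2\rfloor$.

(2) Let $k=2h$, and consider a mixed difference of order $h$ in which every move II involves oppositely directed branches. Its value on $\bar v$ is $\pm2^{-k}W(D)$. The diagram $D$ has a double chord for each move II and a tripod for each move III, with legs on the branches involved. Once the tripods are oriented by ordering these branches, the sign depends only on the oriented local pictures of the moves.
\end{lemma}

\begin{proof}
Apply Lemma \ref{moves} in each disc in turn. A mixed difference of order $h$ becomes a signed sum of numbers $\hat v(\,\cdot\,,S)$, where $S$ contains the two points $a,b$ from every disc. So $|S|=2h$, and \eqref{top} gives (1).

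If $2h=k$, these numbers are values of $2^{-k}W$. A move II contributes a double chord. A move III contributes the difference of two pairs of chords which differ in the order of their ends on $\ell$. By STU this difference is a tripod.
\end{proof}

\section{Untangling a curve with marked double points}

Call the points of a subset $S\subset X(C)$ \emph{marked}. A move is \emph{admissible} if Lemma \ref{moves} applies to it or to its inverse. That is, it neither creates nor destroys a marked point, and if it is a move III then its triangle has at most one marked vertex.

\begin{proposition}\label{untangle}
For each $j\ge0$ there is a constant $c$ with the following property. A curve with $n\ge1$ double points, $j$ of them marked, can be reduced to a curve with at most $c$ double points by at most $cn^{3/2}$ admissible moves. All intermediate curves have at most $cn$ double points.
\end{proposition}

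The next three lemmas are in substance those of \cite{CE}. We prove them because we need control of the boundary and of the intermediate curves.

A \emph{tangle} is a finite generic family of arcs, called strands, in a disc $U$, with their ends on $\partial U$. It has no closed components. The \emph{depth} of a face is the least number of times that a generic path from the face to $\partial U$ crosses the tangle. The depth of the tangle is the largest depth of a face. A \emph{loop} is a simple closed subarc of a strand, based at a double point $x$, that bounds a disc containing exactly one corner at $x$.

\begin{lemma}\label{sweep}
Consider a tangle with $A$ double points and $s$ ends.

(1) A simple strand $\lambda$ can be deformed, in at most $3A$ moves, to a simple strand carrying at most $s$ double points.

(2) A loop $\lambda$ which carries $b$ double points, including its base, and encloses $m$ others can be erased in at most $3(m+b)$ moves.

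In both cases only $\lambda$ moves, and there are never more than $3A$ double points.
\end{lemma}

\begin{proof}
Let $B$ be one side of the strand, or the disc bounded by the loop. Let $m$ and $b$ count the double points inside $B$ and on $\lambda$.

If an edge in $B$ joins $\lambda$ to a double point inside $B$, push $\lambda$ across that point. This takes one move II and one move III. It lowers $m$ by one and raises $b$ by two.

If there is no such edge, but some edge in $B$ has both ends on $\lambda$, take an innermost one. For a loop, this means innermost on the side away from the base. Since all strands reach $\partial U$, this edge bounds an empty bigon with $\lambda$. Remove the bigon.

After at most $2m+(b+2m)/2$ moves, every edge leaving $\lambda$ into $B$ ends on $\partial U$. This proves (1). In case (2) the loop is now empty, and a move I removes it.
\end{proof}

\begin{lemma}\label{halve}
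A tangle of depth $d$ with $A$ double points and $s$ ends, where $s^2\le A$, can be changed into one with at most $A/2$ double points. This takes $O(A(d+s))$ moves, and there are never more than $5A$ double points.
\end{lemma}

\begin{proof}
Let the depth of a double point be the least depth of a face touching it. Put $\Phi=\sum_x(1+\operatorname{depth}x)$, so that $\Phi\le A(d+1)$.

If a strand is not simple, follow it from one end until it first meets itself. The closed arc so found is a loop, because the initial piece joins its base to $\partial U$ from outside. Erasing the loop destroys its $b$ double points, lowers the depth of each of the $m$ enclosed ones, and raises no depth. So $\Phi$ drops by at least $m+b$. By Lemma \ref{sweep}(2), all strands become simple after at most $3A(d+1)$ moves.

Now apply Lemma \ref{sweep}(1) to the $s/2$ strands in turn. Between steps there are at most $A+s^2/2\le 3A/2$ double points. Each final double point was present when the later of its two strands had just been treated. So at most $s^2/2\le A/2$ remain.
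\end{proof}

\begin{lemma}\label{disc}
Let a tangle have $s_0\ge2$ ends and at least $s_0^2$ double points. Then some subdisc meets it in a tangle with $A\ge4$ double points, at most $\sqrt A$ ends, and depth at most $8\sqrt A+1$.
\end{lemma}

\begin{proof}
Let $F$ be a face of maximal depth $d$. For $1\le i\le d$, take the union of the closed faces of depth at least $i$, and let $R_i$ be its component containing $F$. Every face of smaller depth is joined to $\partial U$ through faces of smaller depth. Hence the complement of $R_i$ is connected, and a thin neighbourhood $U_i$ of $R_i$ is a disc. Put $U_0=U$. The tangle in $U_i$ has depth at most $d-i+1$. Let it have $A_i$ double points and $s_i\ge2$ ends.

For $i\ge1$, the number $s_i$ counts the half-edges at vertices of $R_i$ whose edges are not contained in $R_i$. Both sides of such a half-edge have depth less than $i$, while some face at its vertex has depth at least $i$. So the larger depth of its two sides is exactly $i-1$, and the half-edge is counted for only one $i$. Therefore
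$$\sigma_i:=\sum_{l\ge i}s_l\le4A_i\qquad(i\ge1).$$

Take the largest $i$ with $s_i^2\le A_i$. It exists because $i=0$ qualifies. For $l>i$ we have $s_l>\sqrt{A_l}\ge\frac12\sqrt{\sigma_l}$, and so
$$\sqrt{\sigma_l}-\sqrt{\sigma_{l+1}}\ge\frac{s_l}{2\sqrt{\sigma_l}}>\frac14 .$$
Summing gives $d-i\le4\sqrt{\sigma_{i+1}}\le8\sqrt{A_i}$. The disc $U_i$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{untangle}]
We first gather the marked points. Suppose $j\ge1$. Join a point in a face to the marked points by $j$ paths which are otherwise disjoint. By running them along a spanning tree of the dual graph, we can make each path cross $C$ at most $n+1$ times.

On the path to $x$, take the crossing nearest to $x$, and push that small arc of $C$ along the path and across $x$. This takes two moves II and one move III, all admissible, and creates four double points. Repeat until the paths meet the curve only at the marked points. A thin neighbourhood of the paths is then a disc containing the marked points and no other double points. Outside it we see a tangle with $s_0=4j$ ends and $N\le n+4j(n+1)$ double points. If $j=0$, remove instead a small disc about a regular point of $C$, so that $s_0=2$.

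Every move in this tangle is admissible. As long as it has at least $s_0^2$ double points, choose a subdisc by Lemma \ref{disc} and apply Lemma \ref{halve} there. A step with $A$ double points in the subdisc costs $O(A^{3/2})$ moves and removes at least $A/2$ double points. The numbers $A$ therefore add up to at most $2N$, and the total cost is $O(N^{3/2})$. The tangle never has more than $5N$ double points.
\end{proof}

\section{Bounds for Vassiliev invariants}

In this section the implied constants depend on the invariant, and never on the curve.

\begin{theorem}\label{coeff}
Let $v$ have order at most $k$. If $C$ has $n\ge1$ double points and $|S|=j\le k$, then
$$\hat v(C,S)=O\big(n^{\frac32\lfloor (k-j)/2\rfloor}\big).$$
\end{theorem}

\begin{proof}
Let $M_j(n)$ be the maximum of $|\hat v(C,S)|$ over $|S|=j$ and all curves with at most $n$ double points, or zero if there are no such pairs. There are finitely many such curves, so $M_j(n)$ is finite.

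Simplify $(C,S)$ by Proposition \ref{untangle}. By Lemma \ref{moves}, each move changes $\hat v(\,\cdot\,,S)$ by at most $2M_{j+2}(cn)$. Hence
$$M_j(n)\le M_j(c)+2c\,n^{3/2}M_{j+2}(cn).$$
By \eqref{top}, $M_j=0$ for $j>k$. Descending induction on $j$ finishes the proof.
\end{proof}

The first consequence contains the Lin--Wang bound in two sharpened forms.

\begin{corollary}\label{all}
Let $v$ have order at most $k$, with weight system $W$, and let $C$ have $n\ge1$ double points.

(1) For every $\eps$,
$$v(K(C,\eps))=2^{-k}\sum_{|S|=k}W(D(C,S))\,\eps_S+O(n^{k-1/2}).$$

(2) If the signs are independent and $|\E\eps_x|\le\beta$ for all $x$, then
$$\big(\E\,v(K(C,\eps))^2\big)^{1/2}=O\big((n^{3/4}+\beta n)^k\big).$$
\end{corollary}

\begin{proof}
In \eqref{fourier}, the sets of size $k-i$ contribute $O(n^{k-i+\frac32\lfloor i/2\rfloor})$. This is $O(n^{k-1/2})$ for $i\ge1$, which proves (1).

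For (2), write $\eps_x=\E\eps_x+\xi_x$. The products $\xi_T$ are orthogonal and have norm at most one. Expand the part of \eqref{fourier} with $|S|=j$ in these products. The terms with $|T|=i$ together have norm $O(n^{3(k-j)/4}\,n^{i/2}(\beta n)^{j-i})$. Sum over $i\le j\le k$.
\end{proof}

The error in (1) cannot be improved in general: for $v=c_2$ it is exactly $\bar c_2(C)$.

We return to uniform signs. For a polynomial $f$ of degree at most $k$ in $\eps$, we use the following forms of hypercontractivity \cite[Theorems 9.21--9.23]{OD}:
\begin{gather}
\|f\|_s\le(s-1)^{k/2}\|f\|_2\quad(s\ge2),\qquad \|f\|_2\le e^k\|f\|_1,\label{hyper}\\
\Pr\big(|f|>t\|f\|_2\big)\le\exp\big(-\tfrac k{2e}\,t^{2/k}\big)\quad\big(t\ge(2e)^{k/2}\big).\label{tail}
\end{gather}

\begin{theorem}\label{limit}
(1) For every nonzero Vassiliev invariant $v$ and every $1\le s<\infty$,
$$\|v(K(C,\cdot))\|_s=O(n^{\gamma(v)}).$$

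(2) Every sequence of curves with $n\to\infty$ has a subsequence along which the variables $n^{-\gamma(p_i)}p_i(K(C,\eps))$ converge jointly in distribution. The limits of those of even order are constants. The limits of those of odd order are jointly Gaussian with mean zero, possibly degenerate.
\end{theorem}

\begin{proof}
Let $p=p_i$ have order $k$, and put $\gamma=\gamma(p)$. By mirror symmetry, $\hat p(C,S)=0$ unless $|S|\equiv k\pmod2$. For $j\equiv k\pmod 2$, Theorem \ref{coeff} and orthogonality show that the part of \eqref{fourier} with $|S|=j$ has $L^2$ norm
$$O(n^{j/2+3(k-j)/4})=O(n^{(3k-j)/4}).$$
Thus $\|p\|_2=O(n^\gamma)$. By \eqref{hyper} the same holds in every $L^s$. H\"older's inequality extends the bound to monomials, and (1) follows.

The same estimate shows that, up to an error of $L^2$ norm $O(n^{-1/2})$, the variable $n^{-\gamma}p$ equals
$$n^{-\gamma}\bar p(C)\quad(k\text{ even}),\qquad\quad \sum_x n^{-\gamma}\hat p(C,\{x\})\,\eps_x\quad(k\text{ odd}).$$
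The first expression is bounded. In the second, every coefficient is $O(n^{-1/2})$. Pass to a subsequence along which all the means and covariances converge, and apply Lindeberg's central limit theorem to finite linear combinations of the sums.
\end{proof}

By \eqref{tail}, if $v$ is nonconstant of order $k$, the fraction of diagrams over $C$ with $|v|>tn^{\gamma(v)}$ is $O(\exp(-ct^{2/k}))$ for some $c>0$. These bounds are uniform in the curve. They therefore hold in any model of random knots in which the crossings are independent and unbiased once the projection is given.

\section{Invariants of unicursal curves}

By Lemma \ref{mixed}, the leading part of $\bar v$ records the values of $W$ on tripods and double chords. We show that these values determine $W$. A \emph{caterpillar} is a tree whose trivalent vertices all lie on one path. A chord counts as a caterpillar. A tree of degree $k$ has $k+1$ legs.

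\begin{lemma}\label{trees}
(1) Caterpillars span $\mathcal P$.

(2) A caterpillar of even degree is a linear combination of diagrams consisting of tripods.

(3) If $x$ and $y$ are caterpillars of odd degrees at least three, there is a $z\in\mathcal P$ of degree $\deg x+\deg y$ such that $2xy+z$ is a linear combination of diagrams consisting of one double chord and tripods.
\end{lemma}

\begin{proof}
By STU, exchanging adjacent legs of two different trees changes a forest by a forest with one component fewer. Hence
\begin{equation}\label{forest}
\text{a forest}=\text{the product of its trees}+\text{forests with fewer components}.
\end{equation}
Chord diagrams are forests, so trees generate the algebra $\mathcal A$. Being primitive, they span $\mathcal P$. By IHX every tree is a combination of caterpillars. This proves (1).

To \emph{graft} at a leg $u$, add a tripod with two legs at prescribed places and its third leg just before $u$, and subtract the same diagram with the third leg just after $u$. By STU, the result is the original diagram with a two-legged branch attached to the edge of $u$.

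A caterpillar with at least four legs arises by grafting from a caterpillar with two legs fewer. The new branch is the pair of legs at one end. Remove such branches repeatedly, always at the same end. We find that a caterpillar of even degree is obtained from a tripod by successive grafts, which proves (2). A caterpillar of odd degree is obtained from a chord. In that case the first graft is at one end of the chord, and all later grafts are at legs of the added tripods.

For (3), start from a double chord $c',c''$. Perform the grafts that build $x$, using the first pair of adjacent ends in place of the end of a single chord. So the first tripod has its third leg before the pair, minus after the pair. In the same way perform the grafts that build $y$, using the second pair of ends. The result $B$ is a combination of diagrams with one double chord and tripods.

A graft at a pair of ends is the sum of the grafts at $c'$ and at $c''$. So $B$ is a sum of four forests, each with two components. In two of them $x$ and $y$ grow from different chords, and the components are $x$ and $y$. In the other two, one component is a bare chord, which is zero in $\mathcal A$. Now \eqref{forest} gives $B=2xy+z$, with $z$ a combination of trees.
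\end{proof}

\begin{proposition}\label{detect}
Let $W$ be a nonzero weight system of even degree $k$. Let $r$ be the least number such that $W$ is nonzero on a monomial of type $(k,r)$. Then $W$ is nonzero on some diagram consisting of $(k-r)/2$ tripods and $r/2$ double chords.
\end{proposition}

\begin{proof}
The number $r=2q$ is even. By Lemma \ref{trees}(1) there are caterpillars $x_i,y_i$ of odd degree, and a product $t$ of caterpillars of even degree, with
$$W(x_1y_1\cdots x_qy_q\,t)\ne0.$$
The odd degrees are at least three, since $\mathcal A_1=0$. Choose $z_i$ by Lemma \ref{trees}(3). Each $z_i$ has even degree, so every term of $t\prod(2x_iy_i+z_i)$ that contains some $z_i$ has fewer than $r$ odd factors. Therefore
$$W\Big(t\prod_{i=1}^q(2x_iy_i+z_i)\Big)=2^q\,W(x_1y_1\cdots x_qy_q\,t)\ne0 .$$
Form the product by cutting each circle away from the pairs of ends of its double chord. The argument on the left is then a combination of diagrams with $q$ double chords and tripods. Counting degrees, there are $k/2-q$ tripods.
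\end{proof}

Next we realize such a diagram by curves, with a large multiplicity.

\begin{lemma}\label{cable}
Let $D$ consist of $m$ tripods and $q$ double chords, and put $k=2(m+q)$. For each $p\ge1$ there are curves $C_\sigma$, indexed by $\sigma\in\{0,1\}^{m+q}$, with $O(p^2)$ double points, such that
$$\sum_\sigma(-1)^{|\sigma|}\,\bar v(C_\sigma)=\pm2^{-k}p^{3m+2q}\,W(D)$$
for every $v$ of order at most $k$. For $p=1$ the left side is a mixed difference of order $m+q$.
\end{lemma}

\begin{proof}
Choose $m+q$ disjoint discs in the plane. In each of the first $m$, draw three oriented segments forming a small triangle. In each of the others, draw two parallel, oppositely directed segments. The segments correspond to the legs of the tripods and to the pairs of ends of the double chords, so $D$ gives them a cyclic order.

Complete each segment to a simple closed curve that meets the discs only in that segment, keeping general position. Replace each closed curve by a thin spiral with $p$ turns, whose ends lie outside the discs. Join the end of each spiral to the beginning of the next one in the cyclic order. The joining arcs avoid the discs, and outside thin neighbourhoods of the closed curves they do not depend on $p$. We obtain one curve with $O(p^2)$ double points. Each segment has become a bundle of $p$ parallel strands with a common direction.

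In a disc of the first kind, carry one bundle across the $p^2$ double points of the other two. This consists of $p^3$ moves III, one for each triple of strands, all with the same oriented local picture. In a disc of the second kind, push one bundle across the other. This consists of $p^2$ moves II. Let $C_\sigma$ be the result of making these changes in the discs with $\sigma_i=1$.

By telescoping, the alternating sum over $\sigma$ is a sum of $p^{3m+2q}$ mixed differences, one for each choice of a single move in every disc. The spirals occupy disjoint intervals of the parametrizing circle, in the order prescribed by $D$. By Lemma \ref{mixed}(2), every one of these mixed differences is $\pm2^{-k}W(D)$, and all have the same sign.
\end{proof}

\begin{theorem}\label{embed}
If $v$ is an even invariant of order exactly $2h$, then $\bar v$ is an invariant of curves of order exactly $h$, unchanged by move I. The kernel of the map $v\mapsto\bar v$ on Vassiliev invariants consists exactly of the odd invariants.
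\end{theorem}

\begin{proof}
Constants are their own averages, so let $h\ge1$. The order is at most $h$ by Lemma \ref{mixed}(1). Proposition \ref{detect}, together with Lemma \ref{cable} for $p=1$, gives a nonzero mixed difference of order $h$. Invariance under move I is Lemma \ref{moves}(1). Finally, every invariant is the sum of an even and an odd one, and a nonzero even invariant has even order.
\end{proof}

\begin{corollary}
Let $K$ be a knot with mirror image $K^*$, and fix $k$. There are curves $C_i$ and real numbers $a_i$ such that
$$v(K)+v(K^*)=\sum a_i\,\bar v(C_i)$$
for all invariants $v$ of order at most $k$.
\end{corollary}

\begin{proof}
Both sides vanish on odd invariants. By Theorem \ref{embed}, the functionals $v\mapsto\bar v(C)$ span the dual of the finite dimensional space of even invariants of order at most $k$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
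Let $v$ be a nonzero Vassiliev invariant, and let $1\le s<\infty$. There are constants $c,c'>0$ such that, for all large $n$,
$$c\,n^{\gamma(v)}\le\max_C\|v(K(C,\cdot))\|_s\le c'\,n^{\gamma(v)},$$
the maximum being taken over curves with $n$ double points. If $v$ is even, the same bounds hold for $\max_C|\bar v(C)|$.
\end{theorem}

\begin{proof}
The upper bounds are Theorem \ref{limit}(1). For the lower bounds we may assume that $v$ is not constant. Put $\gamma=\gamma(v)$.

Suppose first that $v$ is even. By Theorem \ref{limit}(1), monomials of smaller exponent contribute $o(n^\gamma)$ to $\bar v$, so we may discard them. Let $k$ be the order of what remains, and let $W$ be its weight system. All its monomials of order $k$ have the same type $(k,r)$, with $r=3k-4\gamma$. Proposition \ref{detect} gives a diagram $D$ with $W(D)\ne0$, consisting of $m=(k-r)/2$ tripods and $q=r/2$ double chords. Note that
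$$3m+2q=\frac{3k-r}2=2\gamma .$$
By Lemma \ref{cable}, one of the curves $C_\sigma$ satisfies
$$|\bar v(C_\sigma)|\ge2^{-k-m-q}\,|W(D)|\,p^{2\gamma}.$$
Take $p$ to be a small fixed multiple of $\sqrt n$, rounded down, so that $C_\sigma$ has at most $n$ double points. Add empty loops to reach exactly $n$. This proves the lower bound for $\bar v$.

For general $v$, let $v_+$ and $v_-$ be its even and odd parts, and put $u=v_+^2+v_-^2$. The product $v_+v_-$ is odd, so $\|v(K(C,\cdot))\|_2^2=\bar u(C)$. The invariant $u$ is even. Its exponent is $2\gamma$, because a sum of squares of nonzero real polynomials is nonzero. The first part of the proof now gives the lower bound for $s=2$, and \eqref{hyper} gives it for all $s$.
\end{proof}

Two questions remain. We do not know whether $n^{-\gamma(v)}\max_C|\bar v(C)|$ has a limit for every even $v$. It would also be interesting to have, in each order, a Crofton type formula for $\bar v$ as explicit as \eqref{first}. By Theorem \ref{embed}, such formulas would encode all mirror symmetric Vassiliev invariants in the integral geometry of plane curves.

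\end{document}
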